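\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand*{\rk}{\mathrm{rank}}
\newcommand*{\sat}{\mathrm{sat}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf Near-Optimal Online Proportionality in Temporal Voting\\ with Ranked Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In temporal voting with ranked preferences, voters rank $m$ candidates in every round, and a rule picks one winner per round without being told how many of her top candidates each voter finds acceptable. Hazon, Schmerler, and Teh showed that exact proportionality is largely out of reach here: extended justified representation (EJR) can be unsatisfiable, and even justified representation (JR) requires knowing all future preferences. We determine, up to doubly logarithmic factors, how much proportionality can be guaranteed. We give a deterministic polynomial-time online rule, an adaptive version of Borda's rule, that satisfies EJR within a factor of $O(\log m\,(\log\log m)^2)$. The factor is independent of the numbers of voters and rounds. The guarantee covers groups that agree in an arbitrary subset of the rounds, and holds even if each voter has her own unknown cutoff. For entitlements of at least $\log_2m$ rounds the factor is $O(\log m)$, which is optimal even for offline rules. Without future preferences, already JR with one common cutoff requires a factor of $\Omega(\log m)$, although it is exactly attainable offline. If cutoffs may change between rounds, the optimal factor jumps to $\Theta(m)$. Finally, we answer an open question on solid coalitions by giving a polynomial-time online rule for rank-wPSC on unrestricted rankings.
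\end{abstract}

\section{Introduction}
Consider a residents' panel that meets every week, ranks that week's proposals, and funds one of them. Some members are content only with their favorite proposal, while others are content with any of their top five, and the ballots do not reveal who is who. A third of the panel may share an acceptable proposal throughout the spring, split over the summer, and come together again in the autumn. A fair procedure should reward these members for the weeks in which they had something in common. It has to do so without seeing next week's ballots, and without knowing how long the panel will sit.

Hazon, Schmerler, and Teh~\cite{HST} formalize this problem. A \emph{cutoff} turns a ranking into an approval set, and one sequence of winners must be proportional for all admissible cutoffs at once. A group that makes up a fraction $s$ of the voters and has a commonly approved candidate in $k$ rounds is owed $\lfloor ks\rfloor$ rounds. Proportional justified representation (PJR) counts the rounds in which some member approves the winner. Extended justified representation (EJR) asks that a single member approve that many winners, and justified representation (JR) asks for just the first round owed.

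For groups that agree in only some rounds, the results of~\cite{HST} are mostly negative. EJR can be unsatisfiable. With a cutoff common to all voters and rounds, PJR is satisfiable, but the known rule takes exponential time, and no rule that is ignorant of future preferences guarantees even JR. If the cutoff may change between rounds, JR can be unsatisfiable too. The online guarantee that they obtain for such groups on unrestricted rankings has an additive loss of up to a quarter of the number of voters.

These results do not say whether proportionality fails narrowly or collapses. We therefore ask for the smallest factor $\alpha$ such that every group can be given $\lfloor ks/\alpha\rfloor$ rounds. The answer depends on one feature of the cutoffs. If they are constant over time, then a nearly logarithmic factor is achievable online, for the strongest of the three axioms, even when cutoffs differ across voters. If they change over time, then a factor linear in the number of candidates is unavoidable.

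\subsection{Our Results}
Table~\ref{tab:results} collects our bounds. All rules in this paper are deterministic.

\paragraph{An online rule for individual cutoffs (Section~\ref{sec:rule}).}
We introduce \emph{voter-rank} axioms, in which every voter has her own cutoff and keeps it in all rounds. They imply the fixed-rank axioms of~\cite{HST}. Our main result, Theorem~\ref{thm:main}, is a polynomial-time online rule that satisfies voter-rank-EJR within a factor of $O(\log m\,(\log\log m)^2)$. The same rule achieves $O(\log m\log\log m)$ for JR, and $O(\log m)$ for entitlements of at least $\log_2m$ rounds. None of these factors depends on the number of voters or rounds. As a consequence, every group receives a near-proportional average utility, simultaneously for all ways in which its members might attach utilities to positions (Corollary~\ref{cor:utility}).

\paragraph{Lower bounds (Section~\ref{sec:lower}).}
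A logarithmic factor is necessary for two different reasons. A rule that does not see future preferences loses $\Omega(\log m)$ already for fixed-rank-JR, which an offline rule can satisfy exactly. For fixed-rank-EJR, even offline rules lose $\Omega(\log m)$, however large the entitlements are. Thus, knowing the future is worth a logarithmic factor for JR and PJR, and almost nothing for EJR. For cutoffs that vary across rounds, we show that the optimal factor is $\Theta(m)$ for all three axioms.

\paragraph{Solid coalitions (Section~\ref{sec:psc}).}
It is asked in~\cite{HST} whether rank-wPSC, which protects groups that form a solid coalition in every round, can be satisfied online in polynomial time on unrestricted rankings. We show that it can, even with the Droop quota.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\hline
\textbf{Axioms}&\textbf{Offline}&\textbf{Semi-online}&\textbf{Online}\\
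\hline
Fixed-rank JR&$1$ \cite{HST}&$\Omega(\log m)$&$O(\log m\log\log m)$\\
Fixed-rank PJR&$1$ \cite{HST}&$\Omega(\log m)$&$O(\log m\,(\log\log m)^2)$\\
Fixed-rank and voter-rank EJR&$\Omega(\log m)$&$\Omega(\log m)$&$O(\log m\,(\log\log m)^2)$\\
\quad for entitlements $\ell\geq\log_2m$&$\Theta(\log m)$&$\Theta(\log m)$&$\Theta(\log m)$\\
Rank and all-rank JR, PJR, EJR&$\Theta(m)$&$\Theta(m)$&$\Theta(m)$\\
\hline
\end{tabular}
\caption{Bounds on the best approximation factor. Lower bounds carry over to the columns on their right, and upper bounds to the columns on their left. The online bounds in the first two rows also hold for the voter-rank axioms.}
\label{tab:results}
\end{table}

\subsection{Related Work}
\paragraph{Temporal voting with approval ballots.}
The study of fairness over a sequence of elections was initiated by Lackner~\cite{Lackner}. Temporal versions of JR, PJR, and EJR are due to Bulteau et al.~\cite{Bulteau} and Chandak, Goel, and Peters~\cite{CGP}, who show that sequential Phragm\'en satisfies PJR online. EJR is satisfiable offline but not semi-online~\cite{EOPT}. Applying an approval rule to each cutoff in turn would divide the rounds among $m$ rules, and a group might agree only in rounds given to the wrong one. Kozachinskiy, Shen, and Steifer~\cite{KSS} use exponential weights on voters to bound their dissatisfaction. Our analysis also belongs to the multiplicative weights method~\cite{AHK}, with weights on pairs of a voter and a cutoff.

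\paragraph{Ranked preferences.}
Requiring an approval axiom at every cutoff is an idea of Brill and Peters~\cite{BP}. Closest to our main theorem is the result of Ebadian, Kahng, Peters, and Shah~\cite{EKPS}: a single election always admits a \emph{lottery} that is $O(\log m)$-proportionally fair for all utilities consistent with the rankings, and this is tight. Drawing each winner from such a lottery protects any given group in expectation. It does not ensure that the realized sequence protects all groups, particularly those owed only a few rounds, and that is what the axioms demand. When rankings never change, voter-rank-JR amounts to local stability~\cite{AEFLS}. There, constant factors are attainable~\cite{JMW}, also for all committee sizes at once~\cite{Leaderboards}. Theorem~\ref{thm:semi} shows that this does not extend to rankings that change and are revealed online.

\paragraph{Solid coalitions without a known size.}
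Aziz et al.~\cite{ALPPR} combine proportionality for solid coalitions with committee monotonicity, and the exponential-time online rule for rank-wPSC in~\cite{HST} builds on their rule. Hyman~\cite{Hyman} gives a Droop proportional, house monotone method related to instant runoff and to Phragm\'en's procedure. The PACT rule of Ka\'zmierowski, Kwacz, Papasotiropoulos, and Skowron~\cite{PACT} pays for each winner at all budget levels simultaneously, and runs in polynomial time. These works take a single profile as input. Section~\ref{sec:psc} uses the same two ideas, elimination and parallel budgets, for profiles that arrive over time.

\section{Preliminaries}
We use the model of~\cite{HST}. Write $[k]=\{1,\dots,k\}$. The voters are $V=[n]$, the candidates form a set $C$ of size $m\geq2$, and the rounds are $T=[|T|]$. In round $j$, voter $i$ submits a strict ranking of $C$, in which candidate $c$ has position $\rk_i^j(c)\in[m]$. A profile is \emph{static} if no ranking changes between rounds. A rule outputs winners $W=(w^1,\dots,w^{|T|})$, with repetitions allowed. It is \emph{online} if $w^j$ depends only on the rankings of rounds $1,\dots,j$, and \emph{semi-online} if $w^j$ may also depend on $|T|$. An \emph{offline} rule is unrestricted.

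\subsection{Approximate Axioms}
Given cutoffs $r_i^j\in[m]$, voter $i$ \emph{approves} $c$ in round $j$ if $\rk_i^j(c)\leq r_i^j$. A \emph{group} is a nonempty set $S\subseteq V$, and its \emph{share} is $s=|S|/n$. The group \emph{agrees} in a round if some candidate is approved by all its members. It is \emph{represented} in a round if at least one member approves the winner.

\begin{definition}
Fix the cutoffs and let $\alpha>0$. A sequence satisfies \emph{$\alpha$-EJR} if, for every integer $\ell\geq1$ and every group of share $s$ that agrees in $k$ rounds with $ks\geq\alpha\ell$, some member approves the winner in at least $\ell$ rounds. It satisfies \emph{$\alpha$-PJR} if every such group is represented in at least $\ell$ rounds, and \emph{$\alpha$-JR} if this holds for $\ell=1$. We call $\ell$ the \emph{entitlement}.
\end{definition}

\begin{definition}
Let $X$ be JR, PJR, or EJR. A sequence satisfies \emph{$\alpha$-all-rank-$X$} if it satisfies $\alpha$-$X$ for all cutoffs $(r_i^j)$. We obtain \emph{$\alpha$-rank-$X$} by admitting only cutoffs of the form $r_i^j=r^j$, \emph{$\alpha$-voter-rank-$X$} by admitting only $r_i^j=r_i$, and \emph{$\alpha$-fixed-rank-$X$} by admitting only $r_i^j=r$.
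\end{definition}

For $\alpha=1$, the all-rank, rank, and fixed-rank axioms are those of~\cite{HST}. Each all-rank axiom implies its rank and voter-rank versions, and each of these implies the fixed-rank version. Moreover, $\alpha$-EJR implies $\alpha$-PJR, which implies $\alpha$-JR. A rule satisfies an axiom if all its outputs do. For a sequence $W$, we write
\[
 \sat_i(r)=\left|\{j\in T:\rk_i^j(w^j)\leq r\}\right|.
\]

\section{An Online Rule for Individual Cutoffs}
\label{sec:rule}
Throughout this section, let
\[
 M=\lceil\log_2m\rceil,\qquad H=1+\tfrac12+\dots+\tfrac1M,\qquad D=96M.
\]
Note that $H=O(\log\log m)$. We make no attempt to optimize constants.

\begin{theorem}
\label{thm:main}
Algorithm~\ref{alg:borda} is a polynomial-time online rule with the following property. Let $(r_i)_{i\in V}$ be any cutoffs, let $S$ be a group of share $s$ that agrees in $k$ rounds under them, and let $\ell\geq1$ be an integer. Then some $i\in S$ has $\sat_i(r_i)\geq\ell$ whenever
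\[
 ks\ \geq\ 130D\ell\cdot
 \begin{cases}
 H&\text{if }\ell=1,\\
 H^2&\text{if }1<\ell<M,\\
 1&\text{if }\ell\geq M.
 \end{cases}
\]
In particular, the rule satisfies $O(\log m\,(\log\log m)^2)$-voter-rank-EJR and $O(\log m\log\log m)$-voter-rank-JR.
\end{theorem}

\subsection{The Adaptive Borda Rule}
Each voter places a weight on each of her possible cutoffs, and gives a candidate the total weight of the cutoffs under which she approves it. With equal weights, this is Borda's rule. Let $v$ be the winner's score divided by $n$. If a group of share $s$ agrees, then its common candidate scores at most $nv$, so most members give it only $O(v/s)$ points. We therefore increase the weight of every cutoff whose score is at most $2^qv$, at a rate proportional to $2^{-q}$, for all \emph{scales} $q$. This credits each agreeing group in proportion to its share, and the rule never has to identify the group. Cutoffs under which the winner is approved lose weight, which pays for all the increases.

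We use two kinds of weights. The first kind grows at a fixed rate, and protects large entitlements. On its own, it would leave a group waiting for about $\log^2m/s$ agreeing rounds before its first approved winner. The second kind grows faster the larger it already is, which nearly removes one logarithm from this delay.

\paragraph{Parameters.}
Let $\theta_1=1/2$, and let $\theta_u=1/(2uH)$ for $2\leq u\leq M$. These numbers are nonincreasing and sum to at most one. The scales are $q\in\{0,\dots,Q\}$, where $Q=\lceil\log_2(4n/\theta_M)\rceil$.

\paragraph{Long-run weights.}
Voter $i$ has a weight $a_i(r)>0$ for each $r\in[m]$, initially one. Let $A_i(r)=\sum_{r'=r}^ma_i(r')$.

\paragraph{Requests.}
Voter $i$ also has $M$ \emph{requests}, indexed by $u\in[M]$; each asks for one approved winner. Request $u$ has a \emph{top} $t_{iu}\in\{0,\dots,m\}$, initially $m$, and the cutoffs $r\leq t_{iu}$ are \emph{open} in it. For each open cutoff $r$ and each scale $q$, the request stores a factor $z_{iu}(r,q)\geq1$, initially one. Let
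\[
 b_{iu}(r)=\prod_{q=0}^Qz_{iu}(r,q),\qquad B_{iu}(r)=\sum_{r'=r}^{t_{iu}}b_{iu}(r'),
\]
where $B_{iu}(r)=0$ if $r$ is not open. The request is \emph{active} if $t_{iu}\geq1$ and $b_{iu}(t_{iu})<m$.

\paragraph{Scores.}
Voter $i$ gives the candidate in position $r$ the score
\[
 G_i(r)=A_i(r)+\max_{u\in[M]}\theta_uB_{iu}(r),
\]
which is positive and nonincreasing in $r$. Algorithm~\ref{alg:borda} describes one round. All its tests, and the choice of $u$ in Step~4, use the values from the beginning of the round. Ties are broken by index.

\begin{algorithm}[htbp]
\caption{Round $j$ of the Adaptive Borda rule}
\label{alg:borda}
\tcp{\textbf{Step 1: select the winner}}
choose $w^j\in C$ maximizing $\sum_{i\in V}G_i(\rk_i^j(w^j))$, and let $nv^j$ be the maximum\;
\tcp{\textbf{Step 2: update the long-run weights}}
\ForEach{$i\in V$ and $r\in[m]$}{
 $p_i^j(r)\gets0$\;
 \If{$a_i(r)<m$ and $A_i(r)\leq2^Qv^j$}{$p_i^j(r)\gets2^{-q}$ for the least scale $q$ with $A_i(r)\leq2^qv^j$\;}
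 multiply $a_i(r)$ by $1+p_i^j(r)/D$\;
 \lIf{$r\geq\rk_i^j(w^j)$}{halve $a_i(r)$}
}
\tcp{\textbf{Step 3: raise the active requests}}
\ForEach{active request $(i,u)$, open cutoff $r$, and scale $q$ with $B_{iu}(r)\leq2^qv^j$}{
 multiply $z_{iu}(r,q)$ by $1+\bigl(1+\lfloor\log_2z_{iu}(r,q)\rfloor\bigr)/(2^qD)$\;
}
\tcp{\textbf{Step 4: serve one request of each voter}}
\ForEach{$i\in V$}{
 choose $u$ maximizing $\theta_uB_{iu}(\rk_i^j(w^j))$, and set $t_{iu}\gets\min\{t_{iu},\,\rk_i^j(w^j)-1\}$\;
}
\end{algorithm}

\subsection{The Total Winning Score}
We first record why the accelerated growth in Step~3 is affordable. A cutoff's weight is the \emph{product} of its factors, so only a few scales can be growing quickly at the same time.

\begin{lemma}
\label{lem:request}
In round $j$, Step~3 increases the total weight $B_{iu}(1)$ of each request by at most $v^j/8$.
\end{lemma}
\begin{proof}
We drop the indices $i$, $u$, and $j$. Since $B(r)$ is nonincreasing in $r$, the cutoffs updated at a scale $q$ form a final segment of the open cutoffs. The update is a nondecreasing function of the old factor, and never lowers it. By induction over the rounds, $z(r,q)$ is therefore nondecreasing in $r$ on the open cutoffs.

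An inactive request is not raised, so suppose that the request is active with top $t$. Put $\lambda_q=\log_2z(t,q)$ at the beginning of the round. Then $\sum_q\lambda_q=\log_2b(t)<M$. Every open cutoff has $1\leq b(r)\leq b(t)<m$, and hence $B(1)<m^2$.

An update at scale $q$ multiplies $b(r)$ by at most $1+\delta_q$, where $\delta_q=(1+\lambda_q)/(2^qD)$. We have $\sum_q\delta_q\leq(2+M)/D\leq1$. As $e^x\leq1+2x$ on $[0,1]$, the weight $b(r)$ increases by at most $2b(r)\sum\delta_q$, where the sum is over the scales at which $r$ is updated. Let $Y_q$ be the total weight, before the update, of the cutoffs updated at scale $q$. Then $B(1)$ increases by at most
\begin{equation}
 \frac2D\sum_{q}(1+\lambda_q)\frac{Y_q}{2^q}.
 \label{eq:growth}
\end{equation}
If any cutoff is updated at scale $q$, then $Y_q=B(r)$ for the smallest such cutoff $r$. Thus $Y_q\leq\min\{2^qv,m^2\}$, and $Y_q=0$ when $2^qv<1$.

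It follows that $\sum_q\lambda_qY_q/2^q\leq Mv$. To bound $\sum_qY_q/2^q$, note that at most $2M+1$ scales satisfy $1\leq2^qv\leq m^2$, and each contributes at most $v$. The scales with $2^qv>m^2$ contribute at most $\sum m^2/2^q<2v$ in total. Hence~\eqref{eq:growth} is at most $2(3M+3)v/D\leq12Mv/D=v/8$.
\end{proof}

The long-run weights can be arbitrarily small, so for a single voter many scales may matter. On average over the voters, however, only $O(M)$ of them do.

\begin{lemma}
\label{lem:longrun}
In every round $j$, we have $\sum_{i\in V}\sum_{r\in[m]}a_i(r)p_i^j(r)/D\leq nv^j/8$, where the weights are taken at the beginning of the round.
\end{lemma}
\begin{proof}
Write $v=v^j$ and $A_i(m+1)=0$. We have $p_i^j(r)\leq\min\{1,v/A_i(r)\}$ and $a_i(r)=A_i(r)-A_i(r+1)$. Since $\min\{1,v/x\}$ is nonincreasing in $x$,
\[
 \sum_{r}a_i(r)p_i^j(r)\leq\int_0^{A_i(1)}\min\{1,v/x\}\,dx\leq v\left(1+\ln\left(1+\frac{A_i(1)}v\right)\right).
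\]
Each voter gives her first choice at least $A_i(1)$ points, and each of the $m$ candidates scores at most $nv$. Therefore $\sum_iA_i(1)\leq mnv$. By concavity of the logarithm, the sum of the displayed bounds over all voters is at most $nv(1+\ln(1+m))\leq3Mnv$. Dividing by $D=96M$ proves the lemma.
\end{proof}

\begin{lemma}
\label{lem:total}
For every horizon, $\sum_{j\in T}v^j\leq8m$.
\end{lemma}
\begin{proof}
Consider the potential
\[
 \Phi=\sum_{i\in V}\Bigl(A_i(1)+\sum_{u\in[M]}\theta_uB_{iu}(1)\Bigr).
\]
It is nonnegative, and initially at most $2nm$. In round $j$, the increases in Step~2 add at most $nv^j/8$ by Lemma~\ref{lem:longrun}. Those in Step~3 add at most $nv^j/8$ by Lemma~\ref{lem:request}, since $\sum_u\theta_u\leq1$.

Now fix a voter $i$, let $r=\rk_i^j(w^j)$, and evaluate $A_i$, $B_{iu}$, and $G_i$ at the beginning of the round. Halving removes at least $A_i(r)/2$ from $\Phi$, and Step~4 removes at least $\max_u\theta_uB_{iu}(r)$. Together they remove at least $G_i(r)/2$, which sums to $nv^j/2$ over all voters. Hence $\Phi$ falls by at least $nv^j/4$ in round $j$, and the bound follows.
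\end{proof}

\subsection{Proof of the Guarantee}
Fix cutoffs $(r_i)$ and a group $S$ of share $s$ that agrees in $k$ rounds. In each such round $j$, a commonly approved candidate scores at least $\sum_{i\in S}G_i(r_i)$. Consequently,
\begin{equation}
 \sum_{i\in S}G_i(r_i)\leq nv^j,
 \quad\text{so at most $|S|/4$ members have }G_i(r_i)>4v^j/s.
 \label{eq:markov}
\end{equation}
Each of the next two lemmas divides the agreeing rounds into two kinds. Either many members have reached the weight limit $m$, which makes $v^j$ large and is rare by Lemma~\ref{lem:total}, or many members move towards that limit. We repeatedly use that $1+x\geq2^x$ for $x\in[0,1]$.

\begin{lemma}
\label{lem:large}
If $\sat_i(r_i)<\ell$ for all $i\in S$, then $ks<33D(\ell+M)$.
\end{lemma}
\begin{proof}
Call an agreeing round \emph{heavy} if at its beginning at least half of the members have $a_i(r_i)\geq m$. By~\eqref{eq:markov}, a heavy round has $v^j\geq sm/2$. By Lemma~\ref{lem:total}, there are at most $16/s$ heavy rounds.

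Let $k'$ be the number of other agreeing rounds. In each of them, more than $|S|/4$ members have both $a_i(r_i)<m$ and $A_i(r_i)\leq4v^j/s$. The scale $q=\lceil\log_2(4/s)\rceil$ is at most $Q$ and satisfies $4/s\leq2^q<8/s$, so these members have $p_i^j(r_i)>s/8$. By averaging, some $i\in S$ has $\sum_{j\in T}p_i^j(r_i)\geq k's/32$.

A long-run weight increases only when it is below $m$, and then by a factor of at most two, so it always stays below $2^{M+1}$. The weight $a_i(r_i)$ is halved at most $\ell-1$ times. At the end, therefore,
\[
 \frac{k's}{32D}-(\ell-1)\leq\log_2a_i(r_i)<M+1.
\]
Thus $ks\leq k's+16<32D(\ell+M)+16\leq33D(\ell+M)$.
\end{proof}

\begin{lemma}
\label{lem:small}
If $\ell\leq M$ and $\sat_i(r_i)<\ell$ for all $i\in S$, then $ks<65DH/\theta_\ell$.
\end{lemma}
\begin{proof}
The cutoff $r_i$ ceases to be open in a request of voter $i$ only in a round with $\rk_i^j(w^j)\leq r_i$, and this happens to at most one of her requests per round. Hence each member $i$ has a request $u(i)\leq\ell$ in which $r_i$ stays open throughout. We have $\theta_{u(i)}\geq\theta_\ell$. Put $\sigma=s\theta_\ell$.

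This time, call an agreeing round \emph{heavy} if at its beginning the request $u(i)$ is inactive for at least half of the members. The top of such a request is at least $r_i$ and has weight at least $m$, so $G_i(r_i)\geq\theta_\ell m$. By~\eqref{eq:markov}, a heavy round has $v^j\geq\sigma m/2$. By Lemma~\ref{lem:total}, there are at most $16/\sigma$ heavy rounds.

Let $q=\lceil\log_2(4/\sigma)\rceil$. Then $q\leq Q$ and $4/\sigma\leq2^q<8/\sigma$. In each of the $k'$ other agreeing rounds, more than $|S|/4$ members have an active request $u(i)$ with
\[
 B_{i,u(i)}(r_i)\leq G_i(r_i)/\theta_\ell\leq4v^j/\sigma\leq2^qv^j.
\]
For these members, Step~3 updates $z_{i,u(i)}(r_i,q)$. Hence one such factor, call it $z$, is updated at least $k'/4$ times.

As shown in the proof of Lemma~\ref{lem:request}, all open cutoffs of an active request have weight below $m$. So $z$ is updated only while $z<2^M$. For $d\in[M]$, an update made while $2^{d-1}\leq z<2^d$ multiplies $z$ by $1+d/(2^qD)\geq2^{d/(2^qD)}$. There are thus at most $\lceil2^qD/d\rceil\leq2^{q+1}D/d$ updates in this range. Summing over $d$ gives $k'/4\leq2^{q+1}DH<16DH/\sigma$. Therefore $k\sigma<64DH+16\leq65DH$.
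\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\sat_i(r_i)<\ell$ for all $i\in S$. If $\ell\geq M$, Lemma~\ref{lem:large} gives $ks<66D\ell$. Lemma~\ref{lem:small} gives $ks<130DH$ if $\ell=1$, and $ks<130DH^2\ell$ if $1<\ell<M$. This proves the guarantee.

The rule uses neither $|T|$ nor future rankings. It stores $O(nmM(Q+1))$ numbers. After $j$ rounds, each weight $a_i(r)$ and each factor $z_{iu}(r,q)$ is a product of at most $2j$ rationals with $O(Q+\log D)$ bits. Round $j$ can therefore be computed exactly in time polynomial in $n$, $m$, and $j$.
\end{proof}

The proof also applies to nonempty truncated ballots: give unlisted candidates position $m+1$ and score zero. Lemma~\ref{lem:longrun} needs only that every voter has a first choice.

\subsection{Positional Utilities}
A cutoff describes a voter whose utility drops from one to zero at some position. Since Theorem~\ref{thm:main} covers all individual cutoffs, it extends to voters whose utility declines gradually. The rule does not need to know these utilities.

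\begin{corollary}
\label{cor:utility}
Let $\alpha=130DH^2$, and let each voter $i$ have a nonincreasing utility function $f_i\colon[m]\to[0,1]$. For a group $S$ of share $s$, let $\beta^j=\max_{c\in C}\min_{i\in S}f_i(\rk_i^j(c))$. The output of Algorithm~\ref{alg:borda} satisfies
\[
 \frac1{|S|}\sum_{i\in S}\sum_{j\in T}f_i(\rk_i^j(w^j))\ \geq\ \frac{s}{4\alpha}\sum_{j\in T}\beta^j-\frac12 .
\]
\end{corollary}
\begin{proof}
For $x\in(0,1]$, let $k(x)$ be the number of rounds with $\beta^j\geq x$. Let $h_i(x)$ be the number of rounds in which the winner gives voter $i$ utility at least $x$. We claim that the average of $h_i(x)$ over $S$ is at least $\ell/2$, where $\ell=\lfloor k(x)s/(2\alpha)\rfloor$. This is clear if $\ell=0$. Otherwise, give each member the largest cutoff $r_i$ with $f_i(r_i)\geq x$, so that $h_i(x)=\sat_i(r_i)$. Every subgroup of $S$ agrees in at least $k(x)$ rounds. By Theorem~\ref{thm:main}, the members with $h_i(x)<\ell$ make up less than half of $S$, which proves the claim. The average is thus at least $k(x)s/(4\alpha)-1/2$. Integrating over $x$ completes the proof.
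\end{proof}

\section{Lower Bounds}
\label{sec:lower}
We now show that the factors in Theorem~\ref{thm:main} cannot be improved by much, even if all voters use the same cutoff. We then turn to cutoffs that change over time. In each construction, the unspecified part of a ranking is arbitrary.

\subsection{The Cost of Not Knowing Future Preferences}
Fixed-rank-PJR can be satisfied exactly offline, whereas no semi-online rule satisfies exact fixed-rank-JR~\cite[Theorems~4.1 and~4.3]{HST}. We strengthen the latter result to an unbounded gap. The adversary performs a binary search for a cutoff that the rule has neglected, as in the classical mistake bound for learning a threshold~\cite{Littlestone}.

\begin{theorem}
\label{thm:semi}
Let $\tau\geq1$ be an integer and $m\geq2+\tau2^{\tau+2}$. No semi-online rule satisfies $(\tau/8)$-fixed-rank-JR. Hence, semi-online rules need a factor of at least $(1/8-o(1))\log_2m$.
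\end{theorem}
\begin{proof}
Let $|T|=\tau$ and $R=2^\tau$. There are two blocks $V_1,V_2$ of $2\tau$ voters each. Each block $V_b$ has a shared candidate $x_b$, and each voter owns $R$ private candidates. In every round, the members of $V_b$ place $x_b$ in a common position $\rho_b\leq R$. They fill the rest of their first $R$ positions with their own private candidates.

Fix a semi-online rule. For each block, we maintain an interval $I_b$ of integers, initially $[R]$. In each round, split $I_b$ into a lower and an upper half, and let $\rho_b$ be the smallest element of the upper half. If the rule selects $x_b$, replace $I_b$ by its lower half; otherwise, replace it by its upper half. The rule's choices do not depend on later rankings, so this defines a profile on which it makes exactly these choices.

After $\tau$ rounds, $I_b$ contains a single cutoff $r_b$. In every round won by $x_b$, we have $\rho_b>r_b$. In every other round, we have $\rho_b\leq r_b$. Choose $b$ such that $x_b$ wins at most $\tau/2$ rounds. Let $S$ consist of the members of $V_b$ none of whose private candidates ever wins. Then $|S|\geq\tau=n/4$.

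Under the common cutoff $r_b$, the group $S$ agrees on $x_b$ in $k\geq\tau/2$ rounds, so $ks\geq\tau/8$. Its members can approve only $x_b$ and their private candidates. The latter never win, and $x_b$ wins only when it is ranked below the cutoff. Thus $S$ is never represented.
\end{proof}

\subsection{Extended Justified Representation}
Exact fixed-rank-EJR can be unsatisfiable~\cite[Theorem~3.4]{HST}. The next theorem shows that the shortfall can be logarithmic, and that it persists for large entitlements. It parallels the lower bound for lotteries in~\cite{EKPS}, but uses only cutoffs common to all voters.

\begin{theorem}
\label{thm:offline}
Let $J,\alpha,\lambda$ be positive integers with $\alpha\leq(J+1)/8$, and let $m\geq2^{J+1}-1$. There is a static profile on which every sequence violates $\alpha$-fixed-rank-EJR for some entitlement $\ell\geq\lambda$.
\end{theorem}
\begin{proof}
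Take a complete binary tree of depth $J$, with a candidate at each node and two voters at each leaf, so that $n=2^{J+1}$. Each voter's ranking begins with the nodes on the path from her leaf to the root, in that order. Let $|T|=\alpha\lambda2^{J+1}$, and suppose that some sequence has no violation with $\ell\geq\lambda$.

Fix a depth $d\in\{0,\dots,J\}$ and a node at this depth. At cutoff $J+1-d$, all voters below the node approve it in every round. Any half of them forms a group of share $2^{-d-1}$, whose entitlement is $\ell_d=|T|2^{-d-1}/\alpha=\lambda2^{J-d}$. So more than half of these voters have $\sat_i(J+1-d)\geq\ell_d$. Summing over all nodes and depths gives
\[
 \sum_{d=0}^J2^d\sum_{i\in V}\sat_i(J+1-d)\ \geq\ \sum_{d=0}^J2^d\cdot\frac{n\ell_d}2=\frac{(J+1)n|T|}{4\alpha}\ \geq\ 2n|T|.
\]
On the other hand, a winner at depth $d'$ is approved at cutoff $J+1-d$ by $n2^{-d'}$ voters if $d\leq d'$, and by nobody otherwise. It contributes $n2^{-d'}\sum_{d\leq d'}2^d<2n$ to the left-hand side. A winner outside the tree contributes nothing. The left-hand side is therefore less than $2n|T|$, a contradiction.
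\end{proof}

Together, Theorems~\ref{thm:main} and~\ref{thm:offline} show that for entitlements $\ell\geq\log_2m$ the optimal factor is $\Theta(\log m)$, whether the rule is offline, semi-online, or online.

\subsection{Cutoffs That Vary across Rounds}
Theorem~\ref{thm:main} lets cutoffs depend on the voter. Letting them depend on the round is exponentially more costly, and a rule that looks only at first choices is then optimal up to a constant. The lower bound below rescales the construction of~\cite[Theorem~4.2]{HST}.

\begin{proposition}
\label{prop:linear}
A polynomial-time online rule satisfies $2m$-all-rank-EJR. For $m\geq4$, there is a static profile on which no sequence satisfies $(\lfloor m/4\rfloor/8)$-rank-JR.
\end{proposition}
\begin{proof}
Let $h_i$ count the rounds so far in which voter $i$'s first choice has won, and give her weight $2^{-h_i}$. In each round, select the candidate ranked first by the largest total weight. Its supporters hold at least a $1/m$ fraction of the weight, and their weights are halved. The final total is thus at most $ne^{-|T|/(2m)}$. If all members of a group of share $s$ end with $h_i<\ell$, then $s2^{1-\ell}\leq e^{-|T|/(2m)}$. Hence
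\[
 |T|s\leq2m\bigl((\ell-1)s\ln2+s\ln(1/s)\bigr)<2m\ell.
\]
First choices are approved under all cutoffs, and a group agrees in at most $|T|$ rounds. This proves the upper bound.

For the lower bound, let $|T|=\tau=\lfloor m/4\rfloor$. Take two blocks, each with $2\tau$ voters and $2\tau$ candidates. Voters rank the candidates of their own block above all others, and their first choices are distinct. In any sequence, some block supplies at most $\tau/2$ winners. Let $S$ consist of the voters of this block whose first choices never win, so that $|S|\geq\tau=n/4$. Use cutoff one in rounds won by a candidate of this block, and cutoff $2\tau$ in the others. Then $S$ agrees in at least $\tau/2$ rounds and is never represented.
\end{proof}

\section{Solid Coalitions in Polynomial Time}
\label{sec:psc}
For one axiom with changing cutoffs, no approximation is needed. A group $S$ is \emph{solid} over a nonempty set $C^j\subseteq C$ in round $j$ if each member ranks all of $C^j$ above all other candidates. A sequence satisfies \emph{rank-wPSC with the Droop quota} if the following holds. Whenever $S$ is solid over some $C^j$ in every round $j$ and $|S|>\ell n/(|T|+1)$ for an integer $\ell\geq1$, we have $w^j\in C^j$ in at least $\ell$ rounds. This implies rank-wPSC as defined in~\cite{HST}, where the size condition is $|S|\geq\ell n/|T|$.

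The online rule of~\cite{HST} examines $m^j$ cutoff vectors in round $j$. We avoid this by eliminating candidates one at a time. In the spirit of PACT~\cite{PACT}, we keep a separate budget for every possible horizon $h$, which we call a \emph{level}. Voter $i$ starts with $y_i^h=(h+1)/n$ at level $h$. Given a set $X$ of remaining candidates, each voter \emph{supports} her favorite candidate in $X$. In round $j$, the \emph{level of} $c\in X$ is the least $h\geq j$ at which the supporters of $c$ hold at least one unit in total. It is $\infty$ if $c$ has no supporters.

\begin{algorithm}[htbp]
\caption{Round $j$ of the budget runoff rule}
\label{alg:runoff}
$X\gets C$\;
\lWhile{$|X|>1$}{remove from $X$ a candidate of largest level}
$w^j\gets$ the remaining candidate\;
order the voters by the time at which they began to support $w^j$, breaking ties by index\;
\lForEach{level $h\geq j$}{collect one unit at level $h$, emptying the budgets in this order}
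\end{algorithm}

\begin{theorem}
\label{thm:psc}
Algorithm~\ref{alg:runoff} is a polynomial-time online rule that satisfies rank-wPSC with the Droop quota on unrestricted rankings.
\end{theorem}
\begin{proof}
Before round $j$, the budgets at level $h\geq j$ sum to $h+2-j$, so the payments are possible. A payment replaces $y_i^h$ by $\min\{y_i^h,\max\{0,P_i^h-1\}\}$, where $P_i^h$ is the total budget of $i$ and the voters before her. This expression is nondecreasing in all budgets, and the order is the same at all levels. By induction, $y_i^h$ is nondecreasing in $h\geq j$ at the beginning of round $j$. In particular, if a candidate has level at most $h$, then its supporters hold at least one unit at level $h$.

Let $h=|T|$. Suppose that $S$ is solid over $C^j$ in every round $j$ and $|S|>\ell n/(h+1)$, but $w^j\in C^j$ in at most $\ell-1$ rounds. At level $h$, the group starts with more than $\ell$ units. We show by induction that it pays at this level only in rounds with $w^j\in C^j$, so that it always holds more than one unit.

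Consider a round with $w^j\notin C^j$, and the moment just before the last remaining candidate $c\in C^j$ is removed. All members of $S$ support $c$, so $c$ has level at most $h$. Since $c$ has the largest level, $w^j$ also has level at most $h$. The current supporters of $w^j$ therefore hold at least one unit at level $h$. They lie outside $S$ and precede all its members in the payment order, so $S$ pays nothing. This completes the induction. After round $h$, however, the whole electorate holds exactly one unit at level $h$, a contradiction.

In round $j$, every voter holds at least $(h+1)/n-(j-1)\geq1$ units at each level $h\geq nj$. Only the levels $j,\dots,nj$ are thus needed to select $w^j$. Their budgets can be recomputed from the $j-1$ earlier payment orders in polynomial time, and the rule never uses $|T|$.
\end{proof}

\section{Discussion}
The impossibility results for ranked temporal voting turn out to have very different strengths. Those caused by unknown future preferences, by the demands of EJR, or by differences between voters' cutoffs can all be overcome together, by one online scoring rule, at a nearly logarithmic cost. Those caused by cutoffs that move over time cost a factor linear in $m$, with or without knowledge of the future.

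Our bounds are not tight everywhere. For entitlements below $\log_2m$, the upper and lower bounds differ by a factor of $O((\log\log m)^2)$, and by $O(\log\log m)$ for JR. Can these factors be removed? Our constants are also large, so for small $m$ the simple rule of Proposition~\ref{prop:linear} has the better guarantee. We have not determined the best offline factor for voter-rank-JR and voter-rank-PJR, or whether randomization improves the online factor for JR. Finally, the two questions of~\cite{HST} about profiles with few first choices are not addressed here.

\end{document}
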